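# MAXIMUM L$q$-LIKELIHOOD ESTIMATION WITHOUT COMPACTNESS

Claude

*Autonomous unpublished manuscript*

The maximum L$q$-likelihood estimator (ML$q$E) of Ferrari and Yang [*Ann. Statist.* **38** (2010) 753–783] is studied for exponential families, without assuming that the parameter set is compact or that the distortion $q_n$ tends to 1. For monotone $q_n$, necessary and sufficient conditions for consistency and efficiency are obtained in terms of the envelope of the family. For other sequences the conditions match up to a constant in a threshold, and no exact criterion based on the envelope exists. When $q_n\to1$, deleting the $\lfloor p/2\rfloor$ largest terms of the $L_q$-likelihood gives asymptotic normality in every $p$-dimensional family, and this number cannot be lowered.

**1. Introduction.** Maximum likelihood in a full exponential family needs almost no assumptions. The log-likelihood is concave, and its global maximizer is consistent and efficient at every interior parameter value (Berk [1]). Ferrari and Yang [5] replaced the logarithm by $L_q(u)=(u^{1-q}-1)/(1-q)$ in order to exchange variance for bias. Their main result ([5], Theorems 3.1 and 3.2) assumes a compact parameter set and $q_n\to1$. It states that the ML$q$E is consistent and asymptotically normal about $\theta_0/q_n$, and that it can be centered at the true value $\theta_0$ exactly when $\sqrt n(q_n-1)\to0$.

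The method has since been carried over to mixtures (Qin and Priebe [13]) and to regression with autoregressive errors (Güney et al. [8]). Ferrari and La Vecchia [4] studied fixed $q$ and its connection with power divergences. For fixed $q<1$ the ML$q$E is, up to a rescaling of the natural parameter, the estimator of Windham [16], Jones et al. [9] and Fujisawa and Eguchi [6]. That literature shows that compactness cannot simply be dropped. Spurious global optima were reported in [9], and Kuchibhotla, Mukherjee and Basu [10] proved failure in specific models. The general positive results in [10] concern a compact parameter set or a suitably selected root. Necessary and sufficient conditions for consistency go back to Perlman [12] for the maximum likelihood estimator (MLE), but we know of none for the ML$q$E.

In this paper, we determine when the global maximizer behaves well. Let $F(x)$ be the supremum of the densities at $x$. For any exponential family of full rank, any parameter set with $\theta_0$ in its interior and any monotone sequence $q_n>0$, we prove that the ML$q$E is asymptotically normal about $\theta_0$ and efficient if and only if

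$$
(1.1)\qquad q_n\to1,\qquad \sqrt n\,(q_n-1)\theta_0\to0,\qquad nP\{F(X)^{1-q_n}>n\}\to0,
$$

where the last condition is void when $q_n\ge1$. We also treat limits other than 1, and we identify the weakest hypothesis that can replace compactness in the normality theorem of [5].

The last condition in (1.1) fails for the normal family whenever $q_n<1$. We therefore borrow an idea of Seo and Kim [14], who deleted the largest likelihood terms to select roots in normal mixtures. A theorem of Clarkson and Shor [3] from discrete geometry lets us find the optimal number of deletions.

Section 2 fixes the setting, and Section 3 treats consistency and asymptotic normality. The deleted criterion is studied in Section 4 and the permissible sequences $q_n$ in Section 5. Section 6 contains final comments. The proofs are in Appendix A, and a counterexample is constructed in Appendix B.

**2. The $L_q$-likelihood and its envelope.** Consider densities $\exp\{\theta^{\mathsf T}b(x)-A(\theta)\}$ with respect to a measure $\mu$, as in [5]. Replacing $X$ by $b(X)$ and $\mu$ by its image changes no value of the density. We may therefore write

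$$
(2.1)\qquad f(x;\theta)=\exp\{\theta^{\mathsf T}x-A(\theta)\},\qquad x\in\mathbb R^p,\quad \theta\in\mathcal N=\{A<\infty\}.
$$

The family has full rank, meaning that no hyperplane carries $\mu$. On the interior $\mathcal N^\circ$, put $m=\nabla A$ and $D=\nabla^2A$; the matrix $D$ is positive definite. The observations $X,X_1,X_2,\dots$ are i.i.d. with parameter $\theta_0\in\mathcal N^\circ$ and law $P$. The parameter set $\Theta$ is any nonempty subset of $\mathcal N$. With $L_1=\log$ and $q_n>0$, let

$$
(2.2)\qquad \ell_n(\theta)=\frac1n\sum_{i=1}^nL_{q_n}\{f(X_i;\theta)\}.
$$

DEFINITION 2.1. An *ML$q$E* is a sequence of random vectors $\widetilde\theta_n$ that, with probability tending to one, maximize $\ell_n$ over $\Theta$.

When we say that the ML$q$E has a property, we mean that an ML$q$E with that property exists. Existence is thus part of each assertion.

DEFINITION 2.2. The *envelope* of the model is $F(x)=\sup_{\theta\in\Theta}f(x;\theta)\in(0,\infty]$. For $c>0$, put

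$$
(2.3)\qquad \pi_n(c)=P\{F(X)^{1-q_n}>cn\}\ \text{ if } q_n<1,\qquad \pi_n(c)=0\ \text{ if } q_n\ge1.
$$

The envelope is lower semicontinuous and hence measurable. When $\Theta=\mathcal N$, its logarithm is the Legendre transform of $A$.

EXAMPLE 2.1 (Wishart distribution). Let $X$ be a $d\times d$ Wishart matrix, $d\ge2$, with $\nu>d-1$ known degrees of freedom. In the form (2.1), its density is $\det(\Omega)^{\nu/2}\exp\{-\operatorname{tr}(\Omega x)/2\}$. We let $\Omega$ range over the whole positive definite cone. The supremum is attained at $\Omega=\nu x^{-1}$, so $F(x)=(\nu/e)^{\nu d/2}\det(x)^{-\nu/2}$.

By Bartlett's decomposition, $\det X$ is proportional to a product of independent $\chi^2$ variables with $\nu,\dots,\nu-d+1$ degrees of freedom. All but the last have a finite moment of order $-(\nu-d+1)/2$. Conditioning on them gives

$$
(2.4)\qquad P\{F(X)>t\}\asymp t^{-(\nu-d+1)/\nu},\qquad t\to\infty.
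$$

**3. Asymptotics of the ML$q$E on an arbitrary parameter set.** We use the following conditions.

H.1 $q_n\to q\in(0,\infty)$, and $\theta^*=\theta_0/q$ belongs to $\mathcal N^\circ$.

H.2 $\theta^*$ is an interior point of $\Theta$.

Write $\theta_n^*=\theta_0/q_n$ for the surrogate parameter of [5], and put $\kappa=\exp\{qA(\theta^*)-A(\theta_0)\}$. If $q=1$, then $\theta^*=\theta_0$ and $\kappa=1$.

3.1. *Consistency.* We call the ML$q$E *consistent* if it converges in probability to $\theta^*$. We call it *strongly consistent* if, almost surely, it is a maximizer for all large $n$ and converges to $\theta^*$. The first theorem describes $\ell_n$ on the entire natural parameter space.

THEOREM 3.1. *Assume* H.1. *For every sufficiently small closed ball $B$ centered at $\theta^*$, there is $c_0>0$, depending only on $\mu,\theta_0,q$ and $B$, such that almost surely the following hold for all large $n$.*

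(i) *The function $\ell_n$ is strictly concave on $B$ and has a stationary point $\bar\theta_n$ in $B$. Moreover, $\bar\theta_n\to\theta^*$.*

(ii) *If $\theta\in\mathcal N\setminus\{\bar\theta_n\}$ and $\ell_n(\theta)\ge\ell_n(\bar\theta_n)$, then $q_n<1$ and*

$$
(3.1)\qquad \max_{i\le n}f(X_i;\theta)^{1-q_n}>c_0n.
$$

The numbers $f(X_i;\theta)^{1-q_n}$ are the weights in the estimating equation, and at $\bar\theta_n$ their sum is about $\kappa n$. A competitor of $\bar\theta_n$ must therefore give one observation a weight comparable to that of the whole sample. Under H.2, we fix such a ball $B\subseteq\Theta$ and its constant $c_0$.

THEOREM 3.2. *Assume* H.1 *and* H.2.

(i) *If $n\pi_n(c_0)\to0$, then with probability tending to one $\bar\theta_n$ is the unique maximizer of $\ell_n$ over $\Theta$. Conversely, if the MLqE is consistent, then $n\pi_n(c)\to0$ for every $c>\kappa$.*

(ii) *Let $q_n$ be nondecreasing. The MLqE is consistent if and only if $n\pi_n(1)\to0$. It is strongly consistent if and only if $\sum_n\pi_n(1)<\infty$.*

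REMARKS. (i) For constant $q<1$, strong consistency is equivalent to $EF(X)^{1-q}<\infty$. (ii) Part (i) of the theorem and its proof remain valid when $\Theta$, and hence $F$, depends on $n$, provided that $\Theta\supseteq B$ for large $n$.

3.2. *Asymptotic normality.* Let $U^*(x;\theta,q)=f(x;\theta)^{1-q}\{x-m(\theta)\}$. As in [5], put $K_n=E[U^*U^{*\mathsf T}]$ and $J_n=E[\nabla_\theta U^*]$, both evaluated at $(\theta_n^*,q_n)$, and let $V_n=J_n^{-1}K_nJ_n^{-1}$. Denote the MLE by $\widehat\theta_n$.

THEOREM 3.3. *Assume* H.1 *and* H.2, *and let $\widetilde\theta_n$ be a consistent MLqE.*

(i) *If $(2-q)\theta^*\in\mathcal N^\circ$, which is automatic for $q=1$, then*

$$
(3.2)\qquad \sqrt n\,V_n^{-1/2}(\widetilde\theta_n-\theta_n^*)\xrightarrow{\mathscr D}N_p(0,\mathbf I_p).
$$

(ii) *If $\sqrt n(\widetilde\theta_n-\theta_n^*)=O_P(1)$, then $E\|U^*(X;\theta^*,q)\|^2<\infty$, and hence $(2-q)\theta^*\in\mathcal N$. For constant $q_n$, this moment condition is also sufficient for* (3.2).

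(iii) *If $q=1$, then*

$$
(3.3)\qquad q_n\widetilde\theta_n=\widehat\theta_n+O_P(|1-q_n|\,n^{-1/2}).
$$

When $\mathcal N$ is open, parts (i) and (ii) give the exact range of $q$ for which a consistent ML$q$E is asymptotically normal at rate $\sqrt n$. The next theorem does not assume that $q_n$ converges.

THEOREM 3.4. *Let $\theta_0$ be an interior point of $\Theta$, and let $q_n$ be any positive sequence. An MLqE satisfies*

$$
(3.4)\qquad \sqrt n(\widetilde\theta_n-\theta_0)\xrightarrow{\mathscr D}N_p\big(0,D(\theta_0)^{-1}\big)
$$

*if and only if $q_n\to1$, $\sqrt n(q_n-1)\theta_0\to0$ and it is consistent. If $q_n$ is monotone, an MLqE satisfying* (3.4) *exists if and only if*

$$
(3.5)\qquad q_n\to1,\qquad \sqrt n(q_n-1)\theta_0\to0,\qquad n\pi_n(1)\to0.
$$

REMARK. The factor $\theta_0$ matters. When $\theta_0=0$, the condition $\sqrt n(q_n-1)\to0$ stated in [5] is not necessary, even for compact $\Theta$.

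EXAMPLE 3.1 (One-parameter families). Let $p=1$ and assume H.1 and H.2. If $q\le1$, inequality (A.5) below provides $a>1-q$ such that every set $\{x:f(x;\theta)>t\}$ has probability at most $C_at^{-a}$. These sets are half-lines, so $P\{F(X)>t\}\le2C_at^{-a}$ and $n\pi_n(c_0)\to0$. The same limit is trivial for $q>1$. Thus the ML$q$E is always consistent when $p=1$.

EXAMPLE 3.2 (Wishart distribution, continued). Let $q_n\equiv q$. By (2.4) and Theorem 3.2, the ML$q$E is consistent for $\Omega_0/q$ exactly when $q>(d-1)/\nu$. By Theorem 3.3, it is asymptotically normal at rate $\sqrt n$ exactly when

$$
(d-1)/\nu<q<2.
$$

EXAMPLE 3.3 (Multivariate normal distribution). For the $d$-variate normal family with unknown mean and covariance $\Sigma$, we have $F(X)=\infty$. No maximizer exists when $q_n<1$.

Now assume H.1 with $q_n<1$, and impose $\det\Sigma\ge\delta_n$, where $\delta_n\to0$. The envelope becomes the constant $F_n=\{(2\pi)^d\delta_n\}^{-1/2}$. The constrained ML$q$E is consistent if $F_n^{1-q_n}\le c_0n$ for large $n$. It is not consistent if $F_n^{1-q_n}>2\kappa n$ infinitely often. The critical floor therefore satisfies $\log(1/\delta_n)\sim2\log n/(1-q_n)$.

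**4. A deleted $L_q$-likelihood.** For a fixed integer $r\ge0$, let $\ell_n^{(r)}(\theta)$ be (2.2) with its $r$ largest terms removed. The terms removed depend on $\theta$:

$$
(4.1)\qquad \ell_n^{(r)}(\theta)=\min_{|I|=r}\ \frac1n\sum_{i\notin I}L_{q_n}\{f(X_i;\theta)\}.
$$

From now on, $s=\lfloor p/2\rfloor$.

THEOREM 4.1. *Assume* H.1, H.2 *and one of the following:*

(a) *$q=1$ and $r\ge s$;*

(b) *$q<1$, $t\theta_0\in\mathcal N$ for all $t\ge1$, and $r\ge\lfloor s/q\rfloor$.*

*Then, with probability tending to one, $\ell_n^{(r)}$ has a unique maximizer $\check\theta_n$ over $\Theta$. Moreover, $\check\theta_n-\bar\theta_n=o_P(n^{-1/2})$, and $\check\theta_n$ satisfies* (3.2). *In case* (a), *it satisfies* (3.4) *if and only if $\sqrt n(q_n-1)\theta_0\to0$.*

No condition is placed on the envelope, so the theorem covers the unconstrained normal family. The number $s$ in (a) is optimal in every dimension.

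PROPOSITION 4.2. *Let $r<s$, let $\mu$ be Lebesgue measure on $[0,1]$, and take $b(x)=(x,x^2,\dots,x^p)^{\mathsf T}$ and $\Theta=\mathbb R^p$. If $q_n<1$ and $n\ge s$, then $\sup_\Theta\ell_n^{(r)}=\infty$ for every sample.*

**5. On the permissible choices of $q$.** One may want a guarantee that holds for all sequences $q_n$ in a given class. The next result gives the exact substitutes for compactness in the two assertions of [5], Theorem 3.2. Monotonicity is not assumed.

COROLLARY 5.1. *Let $\theta_0$ be an interior point of $\Theta$.*

(i) *The MLqE satisfies* (3.2) *for every sequence $q_n\to1$ if and only if $EF(X)^\tau<\infty$ for some $\tau>0$.*

(ii) *The MLqE satisfies* (3.4) *for every sequence with $\sqrt n(q_n-1)\to0$ if and only if*

$$
P\{\log F(X)>t\}=O(t^{-2}\log^2t),\qquad t\to\infty.
$$

REMARK. The condition in (i) holds for every bounded $\Theta$, by (A.7) below. It also holds for $\Theta=\mathcal N$ whenever $P$ has a log-concave density on $\mathbb R^p$. Indeed, $\log F-\log f(\cdot;\theta_0)$ is then the Cramér transform of $P$, which has a finite exponential moment by Giannopoulos and Tziotziou ([7], Theorem 1.1), and the Cauchy–Schwarz inequality applies.

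For a single nonmonotone sequence, Theorem 3.2(i) leaves a gap between the constants $c_0$ and $\kappa$. No criterion involving only $P$, $F$ and $(q_n)$ can close it.

PROPOSITION 5.2. *There are a family with $p=3$ and $\theta_0=0$, a sequence $q_n\to1$ and two neighborhoods $\Theta_1,\Theta_2$ of $0$ with the following properties. Their envelopes agree almost surely, and $n\pi_n(1)\to0$. The MLqE is not consistent on $\Theta_1$, but it satisfies* (3.4) *on $\Theta_2$.*

**6. Concluding remarks.** Under H.1 and H.2, the ML$q$E fails to be consistent only when some observation can receive a weight of order $n$. The envelope determines whether this happens. When $q_n\to1$, deleting $\lfloor p/2\rfloor$ terms removes the difficulty at no first-order cost. Expansion (3.3) shows that a consistent ML$q$E is then, to leading order, a rescaled MLE.

Two questions remain. We do not know whether $\lfloor s/q\rfloor$ in Theorem 4.1(b) is optimal for every $q<1$. Also, $p$ is fixed throughout, and an extension to growing dimension would require control of the dependence of $c_0$ on the family.

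## APPENDIX A: PROOFS

Write $f_\theta=f(\cdot;\theta)$, $\varepsilon_n=1-q_n$ and $m_0=m(\theta_0)$, and let $\mathbb P_n$ be the empirical measure. "Eventually" means almost surely for all large $n$, with a threshold that does not depend on $\theta$. A *half-space* is a set $H=\{x:u^{\mathsf T}x>t\}$, where $u=0$ is allowed. In particular, every set $\{f_\theta>t\}$ is a half-space.

We use three known facts. First, half-spaces form a Vapnik–Chervonenkis class, so

$$
(\mathrm A.1)\qquad \sup_H|\mathbb P_nH-PH|\to0\quad\text{almost surely}.
$$

Second, the relative deviation inequality ([2], Theorem 5.1) states that, with probability at least $1-\delta$, every half-space satisfies

$$
\mathbb P_nH-PH\le2\sqrt{y\,\mathbb P_nH},\qquad y=n^{-1}\{(p+1)\log(2n+1)+\log(4/\delta)\}.
$$

This implies $\mathbb P_nH\le2PH+4y$. Taking $\delta=n^{-2}$, we find that eventually

$$
(\mathrm A.2)\qquad \mathbb P_nH\le2PH+C_pn^{-1}\log n\quad\text{for all }H.
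$$

Third, among $N$ points in general position in $\mathbb R^p$, at most $C(p,k)N^s$ subsets of size $k$ can be cut off by half-spaces (Clarkson and Shor [3]; see also [11], Section 11.1). This bound also holds for index sets in arbitrary configurations, with repetitions allowed. Indeed, a subset that is cut off can be strictly separated, and strict separation survives a small perturbation into general position.

LEMMA A.1. *Let $k>s$ and $\delta>0$. The probability that some half-space with $PH\le\delta$ contains at least $k$ of $X_1,\dots,X_n$ is at most $C_{p,k}\,n^k\delta^{k-s}$.*

PROOF. Let $S$ be the union of the sets $H^k$ over half-spaces with $PH\le\delta$. This set is open. Put $N=k+\lfloor1/(2\delta)\rfloor$.

Given $(X_1,\dots,X_k)\in S$, fix a corresponding $H$. The points $X_{k+1},\dots,X_N$ all avoid $H$ with probability at least $1/2$, and in that case $\{1,\dots,k\}$ is cut off among the first $N$ points. By exchangeability, all index sets of size $k$ are equally likely to be cut off. Hence

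$$
\tfrac12P^k(S)\le C(p,k)N^s\Big/\binom Nk\le C(p,k)k^kN^{s-k}\le C(p,k)k^k(2\delta)^{k-s}.
$$

A union bound over the $k$-subsets of the sample completes the proof. ∎

**Proof of Theorem 3.1(i).** The gradient and Hessian of $L_u(f_\theta(x))$ in $\theta$ are

$$
f_\theta^{1-u}\{x-m(\theta)\}\quad\text{and}\quad f_\theta^{1-u}\big[(1-u)\{x-m(\theta)\}\{x-m(\theta)\}^{\mathsf T}-D(\theta)\big].
$$

Also, $|L_u(y)|\le|\log y|\max(1,y^{1-u})$. Given $\eta>0$, we can therefore choose $B$ and a compact neighborhood $Q$ of $q$ such that

$$
W(x)=C\big(1+e^{(1-q)\theta^{*\mathsf T}x}\big)e^{\eta\|x\|}
$$

dominates $f_\theta^{1-u}$, $|L_u(f_\theta)|$ and the norms of both derivatives for $(\theta,u)\in B\times Q$.

The points $\theta_0$ and $\theta_0+(1-q)\theta^*=\theta^*$ lie in $\mathcal N^\circ$, so $EW<\infty$ for small $\eta$. If $\theta_0+2(1-q)\theta^*=(2-q)\theta^*$ also lies in $\mathcal N^\circ$, we take $\eta$ so small that $W$ has a finite moment of some order greater than 2. By the uniform law of large numbers ([15], Example 19.8), the empirical means of the dominated functions converge almost surely, uniformly on $B\times Q$, to continuous limits.

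Direct calculation gives

$$
(\mathrm A.3)\qquad f_{\theta_0}f_{\theta^*}^{1-q}=\kappa f_{\theta^*}.
$$

At $(\theta^*,q)$ the expected gradient is thus $0$, and the expected Hessian is $J=-q\kappa D(\theta^*)$. If $B$ is small enough, there is $\lambda_0>0$ such that eventually $\nabla^2\ell_n\preceq-\lambda_0\mathbf I_p$ on $B$. The maximizer $\bar\theta_n$ over $B$ then satisfies

$$
\|\bar\theta_n-\theta^*\|\le2\|\nabla\ell_n(\theta^*)\|/\lambda_0\to0.
$$

It is therefore eventually interior to $B$ and stationary. For later use, we note that almost surely

$$
(\mathrm A.4)\qquad \ell_n(\bar\theta_n)\to\Lambda:=EL_q\{f_{\theta^*}(X)\},\qquad \mathbb P_nf_{\bar\theta_n}^{\varepsilon_n}\to\kappa.\qquad ∎
$$

Suppose now that $q\le1$. Call $a\in(1-q,1)$ *admissible* if $\theta_0/(1-a)\in\mathcal N$. Admissible values exist because $\theta^*\in\mathcal N^\circ$. For such $a$, Hölder's inequality gives $Ef_\theta^a\le C_a:=(\int f_{\theta_0}^{1/(1-a)}d\mu)^{1-a}<\infty$. Consequently,

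$$
(\mathrm A.5)\qquad P(f_\theta>t)\le C_at^{-a}\qquad\text{for all }\theta\in\mathcal N,\ t>0.
$$

LEMMA A.2. *Assume* H.1 *with $q\le1$, and let $\gamma>0$ satisfy $\gamma(1-q)<1$. There are $M>1$ and $\Delta>0$, depending only on $\mu,\theta_0,q$ and $B$, such that eventually*

$$
(\mathrm A.6)\qquad \sup_{\theta\in\mathcal N\setminus B}\mathbb P_nL_{q_n}\{(f_\theta\vee M^{-1})\wedge n^\gamma\}\le\Lambda-2\Delta.
$$

PROOF. For $0<\sigma<1$, we have $\int f_\theta^\sigma f_{\theta^*}^{1-\sigma}d\mu=e^{-j(\theta)}$, where

$$
j(\theta)=\sigma A(\theta)+(1-\sigma)A(\theta^*)-A\{\sigma\theta+(1-\sigma)\theta^*\}.
$$

The function $j$ is continuous and positive on $\partial B$. It is nondecreasing along rays from $\theta^*$, because the chord slopes of a convex function are nondecreasing. Thus $\rho_\sigma:=\sup_{\mathcal N\setminus B}e^{-j}<1$.

If $q<1$, take $\sigma=1-q$. By (A.3), for $\theta\notin B$,

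$$
EL_q(f_\theta\vee M^{-1})-\Lambda\le\sigma^{-1}\{\kappa(\rho_\sigma-1)+M^{-\sigma}\}.
$$

If $q=1$, choose $\sigma$ with $(1-\sigma)\theta_0\in\mathcal N$, so that $Ef_{\theta_0}^{-\sigma}<\infty$. Applying $\log y\le(y^\sigma-1)/\sigma$ to $y=(f_\theta\vee M^{-1})/f_{\theta_0}$ gives

$$
E\log(f_\theta\vee M^{-1})-\Lambda\le\sigma^{-1}\{\rho_\sigma-1+M^{-\sigma}Ef_{\theta_0}^{-\sigma}\}.
$$

In either case we can fix $M$ and $\Delta$ such that $EL_q(f_\theta\vee M^{-1})\le\Lambda-4\Delta$ on $\mathcal N\setminus B$.

The empirical mean in (A.6) equals

$$
L_{q_n}(M^{-1})+\int_{1/M}^{n^\gamma}\mathbb P_n(f_\theta>t)\,t^{-q_n}\,dt.
$$

Choose an admissible $a$ and a number $\beta$ with $1-q<\beta<\min(a,1/\gamma)$. For fixed $T>1$, (A.2) and (A.5) show that the integral over $[T,n^\gamma]$ is eventually at most

$$
\frac{2C_aT^{\beta-a}}{a-\beta}+\frac{C_p}{\beta}\,n^{\gamma\beta-1}\log n.
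$$

Fix $T$ so that the first term is at most $\Delta$. The second term tends to zero. By (A.1), the rest of the empirical mean converges, uniformly in $\theta$, to $EL_q\{(f_\theta\vee M^{-1})\wedge T\}$. Outside $B$, this limit is at most $\Lambda-4\Delta$. ∎

**Proof of Theorem 3.1(ii).** If $q_n\ge1$, the map $z\mapsto L_{q_n}(e^z)$ is increasing and concave. Then $\ell_n$ is concave on $\mathcal N$, and its strict local maximizer $\bar\theta_n$ is its only global maximizer. It remains to treat $q\le1$ and indices $n$ with $\varepsilon=\varepsilon_n\in(0,1)$. By part (i), we need only consider $\theta\notin B$.

*Step* 1. We first collect three properties of the sample. Fix an admissible $a$, a number $\gamma$ with $\gamma a>1>\gamma(1-q)$, and an integer $k>s$ with $\gamma a(k-s)-k>1$. Apply Lemma A.1 with $\delta=C_an^{-\gamma a}$. By (A.5) and the Borel–Cantelli lemma, eventually, for every $\theta$, fewer than $k$ of the values $f_\theta(X_i)$ exceed $n^\gamma$.

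Next, convexity of $A$ gives

$$
(\mathrm A.7)\qquad \log f_\theta(x)\le\theta^{\mathsf T}(x-m_0)+C_0,\qquad C_0=|\theta_0^{\mathsf T}m_0-A(\theta_0)|.
$$

Since $\|X\|$ has an exponential moment, there is a constant $C_1\ge1$ such that eventually

$$
(\mathrm A.8)\qquad \max_{i\le n}\log f_\theta(X_i)\le C_1(1+\|\theta\|)\log n\quad\text{for all }\theta.
$$

Finally, there is $\alpha\in(0,1)$ with $P\{u^{\mathsf T}(X-m_0)<-\alpha\}\ge2\alpha$ for all unit vectors $u$. Otherwise, compactness of the sphere and Fatou's lemma would yield a unit vector $u$ with $u^{\mathsf T}(X-m_0)\ge0$ almost surely. This is impossible for a centered, nondegenerate variable. By (A.1) and (A.7), eventually, for every $\theta$,

$$
(\mathrm A.9)\qquad \#\{i\le n:\log f_\theta(X_i)\le C_0-\alpha\|\theta\|\}\ge\alpha n.
$$

*Step* 2. We bound the gain from removing the upper truncation in (A.6). Let $c>0$ be a constant to be chosen, and take $n$ so large that $cn\ge\sqrt n>1$. Suppose that $\theta\notin B$ and $\max_if_\theta(X_i)^\varepsilon\le cn$. Put

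$$
h=\min(1+\|\theta\|,\,1/\varepsilon).
$$

If $z=\log f_\theta(X_i)>0$, then $L_{q_n}(e^z)\le cn/\varepsilon$. Since $(e^v-1)/v$ is increasing and $\varepsilon z\le\log(cn)$, (A.8) also gives

$$
L_{q_n}(e^z)=z\,\frac{e^{\varepsilon z}-1}{\varepsilon z}\le\frac{z\,cn}{\log(cn)}\le2C_1cn(1+\|\theta\|).
$$

Thus $L_{q_n}(e^z)\le2C_1cnh$. Fewer than $k$ terms are truncated from above, and their truncated values are positive. Removing this truncation raises the mean by at most $2kC_1ch$.

*Step* 3. We bound the loss from removing the lower truncation, which raises no term. Choose $R\ge1$ with $C_0-\alpha R/2\le-\log M$. If $\|\theta\|\ge R$, then $h\le2\|\theta\|$, so the observations counted in (A.9) satisfy $f_\theta(X_i)\le M^{-1}e^{-\alpha h/4}$. Each of their terms decreases by at least

$$
M^{-\varepsilon}\,\frac{1-e^{-\varepsilon\alpha h/4}}{\varepsilon}\ge\frac{\alpha h}{8M}.
$$

Here we used $\varepsilon h\le1$ and $1-e^{-v}\ge v/2$ on $[0,1]$.

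Combining Steps 2 and 3 with (A.6), we obtain

$$
\ell_n(\theta)\le\Lambda-2\Delta+2kC_1ch-\frac{\alpha^2h}{8M}\,\mathbf 1\{\|\theta\|\ge R\}.
$$

Now take

$$
c=c_0:=\frac1{2kC_1}\min\Big\{\frac{\Delta}{1+R},\ \frac{\alpha^2}{8M}\Big\}.
$$

Whether $\|\theta\|<R$ or $\|\theta\|\ge R$, we get $\ell_n(\theta)\le\Lambda-\Delta$. By (A.4), this is eventually smaller than $\ell_n(\bar\theta_n)$. ∎

**Proof of Theorem 3.2.** Let $G_n(c)$ be the event that $q_n<1$ and $\max_{i\le n}F(X_i)^{\varepsilon_n}>cn$. Its probability is $1-\{1-\pi_n(c)\}^n$, which tends to zero exactly when $n\pi_n(c)\to0$.

By Theorem 3.1, eventually $\bar\theta_n$ is the unique maximizer over $\Theta$ unless $G_n(c_0)$ occurs. This proves sufficiency in (i).

Conversely, a maximizer over $\Theta$ that lies in $B$ must eventually equal $\bar\theta_n$. If $\bar\theta_n$ is a maximizer over $\Theta$ and $q_n<1$, then (A.4) gives

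$$
(\mathrm A.10)\qquad \max_{i\le n}F(X_i)^{\varepsilon_n}\le\sup_{\theta\in\Theta}n\mathbb P_nf_\theta^{\varepsilon_n}=n\mathbb P_nf_{\bar\theta_n}^{\varepsilon_n}=n\{\kappa+o(1)\}.
$$

Consistency thus forces the probability of $G_n(c)$ to tend to zero for each $c>\kappa$.

For (ii), we may assume that all $q_n<1$. Otherwise $q_n\ge1$ for large $n$, and Theorem 3.1 gives both assertions. Let $0<c<c'$ and $n'=\lfloor cn/c'\rfloor$. For large $n$, the inequality $F^{\varepsilon_n}>cn$ implies $F>1$, and hence $F^{\varepsilon_{n'}}\ge F^{\varepsilon_n}>c'n'$. Therefore

$$
\pi_n(c')\le\pi_n(c)\le\pi_{n'}(c').
$$

The ratio $n/n'$ is bounded for large $n$, and each $n'$ arises from boundedly many $n$. It follows that neither $n\pi_n(c)\to0$ nor $\sum\pi_n(c)<\infty$ depends on $c$. The criterion for consistency now follows from (i).

Suppose that the series converges. Then $F(X)<\infty$ almost surely, and the Borel–Cantelli lemma gives $F(X_i)^{\varepsilon_i}\le c_0i$ for all $i$ beyond a random index $i_0$. For $i_0<i\le n$ we have $F(X_i)^{\varepsilon_n}\le1\vee c_0n$. For $i\le i_0$ we have $F(X_i)^{\varepsilon_n}\le1\vee F(X_i)$. Thus $G_n(c_0)$ occurs only finitely often, and the ML$q$E is strongly consistent.

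If the series diverges, the independent events $\{F(X_n)^{\varepsilon_n}>2\kappa n\}$ occur infinitely often, almost surely. By (A.10), strong consistency fails. ∎

**Proof of Theorem 3.3.** Since $\widetilde\theta_n=\bar\theta_n$ with probability tending to one, it suffices to prove the assertions for $\bar\theta_n$. This requires only H.1.

Let $Z_{n,i}=U^*(X_i;\theta_n^*,q_n)$. For large $n$ these vectors are centered, by (A.3) with $q_n$ in place of $q$. Integrating the Hessian from $\theta_n^*$ to $\bar\theta_n$ gives

$$
(\mathrm A.11)\qquad 0=n^{-1/2}\sum_{i=1}^nZ_{n,i}+\widehat J_n\sqrt n(\bar\theta_n-\theta_n^*),
$$

where $\widehat J_n\to J$ almost surely. Also $J_n\to J$, by dominated convergence.

(i) Here $W$ has a moment of order greater than 2. Hence $K_n$ converges to the covariance matrix of $U^*(X;\theta^*,q)$, which is positive definite by full rank. Lyapunov's theorem and (A.11) yield (3.2).

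(ii) By (A.11), $n^{-1/2}\sum_iZ_{n,i}$ is tight. Let $z_{n,i}$ be a fixed coordinate of $Z_{n,i}$, with characteristic function $\phi_n$. Tightness provides $t>0$ with $|\phi_n(t/\sqrt n)|^{2n}\ge1/2$ for all large $n$. Thus

$$
nE\big[1-\cos\{t(z_{n,1}-z_{n,2})/\sqrt n\}\big]=n\{1-|\phi_n(t/\sqrt n)|^2\}\le\log2.
$$

The variables $z_{n,i}$ converge pointwise to the corresponding coordinates $z_i$ of $U^*(X_i;\theta^*,q)$. Fatou's lemma gives $E(z_1-z_2)^2<\infty$, and independence gives $Ez_1^2<\infty$.

Now $E\|U^*(X;\theta^*,q)\|^2$ is a positive multiple of

$$
\int\|x-m(\theta^*)\|^2e^{(2-q)\theta^{*\mathsf T}x}\,d\mu(x).
$$

Since $\mu$ is finite on bounded sets, finiteness of this integral implies $(2-q)\theta^*\in\mathcal N$. For constant $q_n$, sufficiency follows from (A.11) and the ordinary central limit theorem.

(iii) Put $\widehat A_n(t)=\log\mathbb P_ne^{t^{\mathsf T}X}$ and $\xi_n(t)=\nabla\widehat A_n(t)-m(\theta_0+t)$. On a small ball $\|t\|\le t_0$, the functions $e^{t^{\mathsf T}x}$, $x_je^{t^{\mathsf T}x}$ and $x_jx_le^{t^{\mathsf T}x}$ are Lipschitz in $t$ with square-integrable constants. They form Donsker classes ([15], Example 19.7), so

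$$
(\mathrm A.12)\qquad \sup_{\|t\|\le t_0}\{\|\xi_n(t)\|+\|\nabla\xi_n(t)\|\}=O_P(n^{-1/2}).
$$

The equation $\nabla\ell_n(\theta)=0$ is equivalent to

$$
(\mathrm A.13)\qquad m(\theta)=\nabla\widehat A_n(\varepsilon_n\theta).
$$

With $t_n=\varepsilon_n\bar\theta_n\to0$ and $\zeta_n=q_n\bar\theta_n\to\theta_0$, it reads

$$
m(\zeta_n+t_n)-m(\theta_0+t_n)=\xi_n(t_n).
$$

Since $m$ is bi-Lipschitz near $\theta_0$, we have $\zeta_n-\theta_0=O_P(n^{-1/2})$. By smoothness of $m$ and (A.12), replacing $t_n$ by $0$ changes each side by $O_P(|\varepsilon_n|n^{-1/2})$. With probability tending to one, $\xi_n(0)=\overline X-m_0=m(\widehat\theta_n)-m_0$. Hence $m(\zeta_n)-m(\widehat\theta_n)=O_P(|\varepsilon_n|n^{-1/2})$, which gives (3.3). ∎

**Proof of Theorem 3.4.** If $q_n\to1$ and the ML$q$E is consistent, (3.3) gives

$$
(\mathrm A.14)\qquad q_n\sqrt n(\widetilde\theta_n-\theta_0)=\sqrt n(\widehat\theta_n-\theta_0)+\sqrt n(1-q_n)\theta_0+o_P(1).
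$$

Sufficiency follows from the limit law of the MLE.

Conversely, assume (3.4). With probability tending to one, $\widetilde\theta_n$ is interior to $\Theta$ and solves (A.13). Writing $t_n=\varepsilon_n\widetilde\theta_n$, we get

$$
(\mathrm A.15)\qquad \nabla\widehat A_n(t_n)-\nabla\widehat A_n(0)=m(\widetilde\theta_n)-\overline X=O_P(n^{-1/2}).
$$

The function $\widehat A_n$ is convex on $\mathbb R^p$. By (A.12), there is $\lambda_1>0$ such that, with probability tending to one, its Hessian is at least $\lambda_1\mathbf I_p$ on $\|t\|\le t_0$. The left side of (A.15) then has norm at least $\lambda_1\min(\|t_n\|,t_0)$. Thus $t_n=O_P(n^{-1/2})$.

Linearizing both sides of (A.15), and using $\widetilde\theta_n-t_n=q_n\widetilde\theta_n$, we obtain

$$
\sqrt n(q_n\widetilde\theta_n-\theta_0)=D(\theta_0)^{-1}\sqrt n(\overline X-m_0)+o_P(1).
$$

So $Y_n=\sqrt n(\widetilde\theta_n-\theta_0)$ and $q_nY_n+\sqrt n(q_n-1)\theta_0$ have the same nondegenerate normal limit. The convergence of types theorem, applied to each coordinate, gives $q_n\to1$ and $\sqrt n(q_n-1)\theta_0\to0$. Consistency is immediate from (3.4).

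Finally, a monotone sequence with limit 1 is either nondecreasing or at least 1 throughout. Theorem 3.2 gives (3.5) in both cases. ∎

**Proof of Theorem 4.1.** In both cases $(2-q)\theta^*\in\mathcal N^\circ$. In case (b), this holds because the point lies strictly between the interior point $\theta_0$ and another point of the convex set $\mathcal N$. Hence $EW^2<\infty$, and almost surely

$$
\omega_n:=rn^{-1}\max_{i\le n}W(X_i)=o(n^{-1/2}).
$$

Eventually, each function in the minimum (4.1) has Hessian at most $-(\lambda_0-\omega_n)\mathbf I_p$ on $B$. So $\ell_n^{(r)}$ is continuous and strictly concave on $B$, with a unique maximizer $\check\theta_n$ there. On $B$, the difference $\ell_n-\ell_n^{(r)}$ is bounded in absolute value by $\omega_n$ and is $\omega_n$-Lipschitz. Therefore

$$
\tfrac12\lambda_0\|\check\theta_n-\bar\theta_n\|^2\le\ell_n(\bar\theta_n)-\ell_n(\check\theta_n)\le\omega_n\|\check\theta_n-\bar\theta_n\|.
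$$

It follows that $\check\theta_n-\bar\theta_n=o(n^{-1/2})$ and $\ell_n^{(r)}(\check\theta_n)\to\Lambda$.

We must exclude maximizers outside $B$. If $q_n\ge1$, then $\ell_n^{(r)}$ is concave on $\mathcal N$, and this is immediate. For the other indices, choose an admissible $a$ with

$$
a(r+1-s)>(1-q)(r+1).
$$

In case (a), any admissible $a$ will do. In case (b), we have $q(r+1)>s$, and any $a$ close enough to 1 will do. We can then choose $\gamma$ with $\gamma a(r+1-s)>r+1$ and $\gamma(1-q)<1$.

Apply Lemma A.1 with $k=r+1$ and $\delta=C_an^{-\gamma a}$. With probability tending to one, for every $\theta$ at most $r$ of the values $f_\theta(X_i)$ exceed $n^\gamma$. All of these are deleted, so each retained term is at most its truncated version in (A.6). Each truncated term is at least $L_{q_n}(M^{-1})\ge-\log M$. Hence

$$
\sup_{\mathcal N\setminus B}\ell_n^{(r)}\le\Lambda-2\Delta+rn^{-1}\log M<\ell_n^{(r)}(\check\theta_n)
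$$

with probability tending to one. The limit statements follow because (3.2), and in case (a) also (A.14), hold for $\bar\theta_n$. ∎

**Proof of Proposition 4.2.** The polynomial $g(x)=\prod_{j=1}^s(x-X_j)^2$ has degree at most $p$. Thus $e^{-\lambda g}/\int_0^1e^{-\lambda g}$ belongs to the family for each $\lambda>0$. As $\lambda\to\infty$, its common value at $X_1,\dots,X_s$ tends to infinity. At least one of these $s$ terms survives the deletion, and every other term is at least $-1/(1-q_n)$. ∎

**Proof of Corollary 5.1.** Here $q=1$ and $\kappa=1$. Since $V_n\to D(\theta_0)^{-1}$, each of (3.2) and (3.4) implies consistency.

(i) If $EF^\tau<\infty$, then $n\pi_n(c_0)\le n(c_0n)^{-\tau/\varepsilon_n}EF^\tau\to0$ along the indices with $\varepsilon_n>0$. Theorems 3.2 and 3.3 apply.

Suppose that no positive moment is finite. For every $j\ge3$, there are arbitrarily large $n$ with $nP(F>n^j)\ge1$, since otherwise $EF^{1/(2j)}<\infty$. Choose such integers $2\le n_3<n_4<\cdots$. Put $\varepsilon_{n_j}=2/j$, and $\varepsilon_n=0$ for all other $n$. Then $n_j\pi_{n_j}(2)\ge1$, and Theorem 3.2(i) rules out consistency.

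(ii) Let $g(t)=t^{-2}\log^2t$ and $t_{n,j}=j\sqrt n\log n$. For fixed $j$, we have $ng(t_{n,j})\to1/(4j^2)$.

Suppose that $P(\log F>t)\le Cg(t)$ for large $t$ and that $\sqrt n\,\varepsilon_n\to0$. For each $j$, we have $\log(c_0n)/\varepsilon_n\ge t_{n,j}$ for all large $n$ with $\varepsilon_n>0$. Thus $\limsup n\pi_n(c_0)\le C/(4j^2)$. Since $j$ is arbitrary, Theorems 3.2 and 3.4 give (3.4).

Suppose that the tail bound fails. For every $j\ge3$, there are arbitrarily large $n$ with $nP(\log F>t_{n,j})\ge1$. Otherwise, monotonicity between $t_{n,j}$ and $t_{n+1,j}$ would give $P(\log F>t)=O(g(t))$. Choose such integers $2\le n_3<n_4<\cdots$. Put $\varepsilon_{n_j}=2/(j\sqrt{n_j})$, and $\varepsilon_n=0$ otherwise. Then $\sqrt n\,\varepsilon_n\to0$ but $n_j\pi_{n_j}(2)\ge1$, so the ML$q$E is not consistent. ∎

## APPENDIX B: CONSTRUCTION FOR PROPOSITION 5.2

Let $n_j=2^{2^j}$ for $j\ge1$. Split the points $(\cos(1/l),\sin(1/l),0)$, $l\ge1$, into consecutive groups, the $j$th containing $n_j^{j-1}$ points. Give each point of group $j$ the mass $n_j^{-j}$. Give $v=(0,0,1)$ the remaining mass $w=1-\sum_jn_j^{-1}>1/2$. This defines a probability measure $\mu$ of full rank with $\mathcal N=\mathbb R^3$. Take $\theta_0=0$, so that $P=\mu$.

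Define $\varepsilon_{n_j}\in(0,1/j)$ by

$$
n_j^{\,j\varepsilon_{n_j}}=3n_j/4,
$$

and put $q_n=1$ for all other $n$. Let $B$ be a ball about $0$ as in Theorem 3.1.

Every atom $x$ is a unit vector isolated from the other atoms. As $\lambda\to\infty$, we therefore have $f(x;\lambda x)\to1/\mu\{x\}$, while $f(y;\lambda x)\to0$ uniformly over atoms $y\ne x$. For $x$ in group $j$, choose $\lambda_x$ such that $f(y;\lambda x)^{\varepsilon_{n_j}}\le1/8$ for all such $y$ and all $\lambda\ge\lambda_x$. Put $\lambda_v=1$ and

$$
\Theta_1=\mathbb R^3,\qquad \Theta_2=B\cup\{\lambda x:\ x\text{ an atom},\ \lambda\ge\lambda_x\}.
$$

Since $f(x;\theta)\le1/\mu\{x\}$ for all $\theta$, both envelopes equal $1/\mu\{x\}$ at each atom. Consequently,

$$
n_j\pi_{n_j}(1)\le n_j\sum_{l>j}n_l^{-1}\to0.
$$

Only the sample sizes $n=n_j$ need attention; write $\varepsilon=\varepsilon_{n_j}$.

*Failure on $\Theta_1$.* With probability tending to $1-e^{-1}$, the sample contains an atom $x$ of group $j$. Take $\theta=\lambda(x+v)+v\log(\mu\{x\}/w)$ and let $\lambda\to\infty$. The corresponding distribution tends to put mass $1/2$ on each of $x$ and $v$. Hence

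$$
\sup_{\Theta_1}\mathbb P_nf_\theta^\varepsilon\ge2^{-\varepsilon}\big(3/4+\mathbb P_n\{v\}\big).
$$

The right side tends to $3/4+w>1$, whereas $\mathbb P_nf_{\bar\theta_n}^\varepsilon\to1$. So the ML$q$E is not consistent.

*Efficiency on $\Theta_2$.* With probability tending to one, the sample contains no atom of a group later than $j$. The probability that it contains some atom of group $j$ twice is at most $n_j^{1-j}\to0$. Work outside these two events, and let $\theta=\lambda x\in\Theta_2\setminus B$ with $\lambda\ge\lambda_x$.

If $x$ belongs to group $j$, then $\mathbb P_nf_\theta^\varepsilon\le3/4+1/8<1=\mathbb P_nf_0^\varepsilon$. Thus $\ell_n(\theta)<\ell_n(0)\le\ell_n(\bar\theta_n)$.

For any other $x$ and $j\ge2$, we have $f_\theta(X_i)\le n_{j-1}^{j-1}$ for all $i$. Thus $\max_if_\theta(X_i)^\varepsilon\le n_{j-1}=\sqrt n$, and Theorem 3.1(ii) eventually gives $\ell_n(\theta)<\ell_n(\bar\theta_n)$.

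So $\bar\theta_n$ is the unique maximizer over $\Theta_2$ with probability tending to one. Since $\theta_0=0$, Theorem 3.4 gives (3.4). ∎
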